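\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Proj}{\mathbf{P}}
\newcommand{\Nmin}{N_{\mathrm{min}}}
\newcommand{\Lmin}{L_{\mathrm{min}}}
\newcommand{\Lmax}{L_{\mathrm{max}}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[Bilinear estimates by convexity]{Bilinear restriction estimates for the 2d wave equation by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Selberg's bilinear $L^2$ estimates for functions on $\R^{1+2}$ with Fourier support in thickened null cones. After a tiling of frequency space, complex conjugation moves both factors to the upper cone. The relevant phase is then convex, and a sublevel set bound in one variable finishes the proof. No angular or dyadic decomposition is needed. The same argument sharpens Selberg's anisotropic estimate, and a companion argument along rays gives his two null form estimates under fewer hypotheses.
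\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

This note concerns the size of the constant $C$ in the inequality
$$
  \norm{\Proj_{A_0}(\Proj_{A_1} u_1 \cdot \Proj_{A_2} u_2)}
  \le C \norm{u_1}\norm{u_2}
  \qquad \bigl(u_1,u_2 \in L^2(\R^{1+2})\bigr)
$$
when the $A_j$ are neighborhoods of bounded pieces of the characteristic cone of the 2d wave equation. We write $\norm{\cdot}$ for the $L^2$ norm, $X=(\tau,\xi) \in \R\times\R^2$ for the Fourier variable, and $\Proj_A$ for the Fourier multiplier with symbol $\chi_A$. The sets in question are
$$
  K^\pm_{N,L} = \bigl\{ (\tau,\xi) \colon \abs{\xi} \le N,\;
  \bigl\lvert \tau \mp \abs{\xi} \bigr\rvert \le L \bigr\}
  \qquad (N,L>0).
$$
Superscripts list the indices over which an extremum is taken, so that for example $\Nmin^{012} = \min(N_0,N_1,N_2)$ and $\Lmax^{12} = \max(L_1,L_2)$. The constants implicit in $\lesssim$ and $\sim$ are absolute, and $\abs{E}$ is the Lebesgue measure of a set $E$. From now on we absorb the inner projections into the functions, and assume that $u_1,u_2 \in L^2(\R^{1+2})$ satisfy
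\begin{equation}\label{Support}
  \supp \widehat{u_j} \subset K^{\pm_j}_{N_j,L_j} \qquad (j=1,2).
\end{equation}
In particular the $u_j$ are bounded functions.

Selberg \cite{Sel11} proved that, for all signs,
\begin{equation}\label{Fundamental}
  \norm{\Proj_{\abs{\xi} \le N_0}(u_1u_2)}
  \lesssim \bigl(\Nmin^{012}\Lmin^{12}\bigr)^{1/2}
  \bigl(\Nmin^{12}\Lmax^{12}\bigr)^{1/4} \norm{u_1}\norm{u_2}.
\end{equation}
This is a 2d substitute for the 3d estimates of Klainerman--Machedon type \cite{KM93,Sel08}, and it was motivated by the Maxwell--Dirac system (see \cite{DS11}). His proof first decomposes the balls into dyadic annuli and then treats high and low output frequencies by different methods. High outputs require a bound for the area common to two thickened circles. Low outputs require a tiling, a Whitney decomposition in the angle between the inputs, a transversality estimate for separated sectors, and a summation over angular scales. Grigoryan and Tanguay \cite{GT13} follow the same scheme in their extension to Fourier--Lebesgue spaces.

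Here we show that, once the tiling is done, one area estimate covers every case. Tiling allows the output projection to be discarded. What remains is the norm of a plain product, which does not change if either factor is conjugated, so both cones may be taken to be upper cones. The phase is then the convex function $\abs{\xi} + \abs{\xi_0-\xi}$. The curvature of one term cannot be cancelled by the other, and at each point it can be detected along one of the two coordinate directions.

The tools are all standard, and only their use for these estimates is claimed as new. The reduction to a volume bound, the tiling and the permutation symmetry are used as in \cite{Tao01,Sel08,Sel11}. Conjugating one factor is a familiar device for cones; see \cite[Section 3]{LZ26} for a recent instance. Selberg uses H\"older's inequality for a related purpose in \cite[Section 4.3]{Sel11}, in the case $N_1 \sim N_2$. The way in which a second derivative produces the exponents $1/2$ and $1/4$ is modelled on the proof of Bourgain's $L^4$ estimate for the periodic Schr\"odinger equation \cite{Bou93}, in the form given in \cite[Section 2.6]{Tao06} following Tzvetkov.

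We begin with the reduction to an area bound. Given a measurable set $B \subset \R^2$ and a point $X_0 = (\tau_0,\xi_0)$, put
\begin{align*}
  f(\xi) &= \pm_1\abs{\xi} \pm_2 \abs{\xi_0-\xi},
  \\
  S &= \bigl\{ \xi \in B \colon \abs{\xi} \le N_1,\; \abs{\xi_0-\xi} \le N_2,\;
  \abs{f(\xi)-\tau_0} \le 2\Lmax^{12} \bigr\}.
\end{align*}

\begin{lemma}\label{CS}
If $\widehat{u_1}$ vanishes outside $\R \times B$, then
$$
  \norm{u_1u_2}^2 \lesssim \Lmin^{12} \Bigl( \sup_{X_0} \abs{S} \Bigr)
  \norm{u_1}^2\norm{u_2}^2.
$$
\end{lemma}

\begin{proof}
By \eqref{Support}, the function $\widehat{u_1}(\tau,\xi)\,\widehat{u_2}(\tau_0-\tau,\xi_0-\xi)$ vanishes unless $\xi \in S$, and for fixed $\xi$ it vanishes outside a $\tau$-interval of length $2\Lmin^{12}$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{Pointwise}
  \abs{\widehat{u_1} * \widehat{u_2}(X_0)}^2
  \le 2\Lmin^{12}\,\abs{S}\,
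  \bigl( \abs{\widehat{u_1}}^2 * \abs{\widehat{u_2}}^2 \bigr)(X_0).
\end{equation}
Now integrate in $X_0$ and use Plancherel's theorem.
\end{proof}

This lemma shows why the signs matter. If they are opposite and $X_0=0$, then $f$ vanishes identically, and $\abs{S}$ does not decrease with $\Lmax^{12}$. In \cite{Sel11} this degeneracy is handled by the angular decomposition. For equal signs it does not occur.

\section{Main results}\label{Results}

Our main purpose is to prove the following theorem, which is \cite[Theorem 2.1]{Sel11}. The definition of $K^\pm_{N,L}$ there allows absolute constants in front of $N$ and $L$, which amounts to renaming the parameters.

\begin{theorem}[Selberg]\label{Main}
For all $N_j,L_j>0$, all signs $\pm_j$ $(j=0,1,2)$, and all $u_1,u_2$ satisfying \eqref{Support}, one has
\begin{equation}\label{MainEst}
  \Bigl\Vert \Proj_{K^{\pm_0}_{N_0,L_0}}(u_1u_2) \Bigr\Vert
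  \le C \norm{u_1}\norm{u_2}
\end{equation}
with each of the constants
\begin{align}
  \label{C1}
  C &\sim \bigl(\Nmin^{012}\Lmin^{12}\bigr)^{1/2}\bigl(\Nmin^{12}\Lmax^{12}\bigr)^{1/4},
  \\
  \label{C2}
  C &\sim \bigl(\Nmin^{012}\Lmin^{0j}\bigr)^{1/2}\bigl(\Nmin^{0j}\Lmax^{0j}\bigr)^{1/4}
  \qquad (j=1,2),
  \\
  \label{C3}
  C &\sim \bigl((\Nmin^{012})^2\Lmin^{012}\bigr)^{1/2}.
\end{align}
\end{theorem}

The proof occupies section \ref{ProofMain}. Apart from Lemma \ref{CS}, it needs only the sublevel set form of van der Corput's lemma for the second derivative (see e.g.~\cite{CCW99}), whose classical proof we include.

\begin{lemma}\label{Sublevel}
Let $g \in C^2(\R)$ be convex, let $\tau_0 \in \R$, and let $L,\lambda,\mu>0$. Then
\begin{equation}\label{TwoBounds}
  \bigl\lvert \{ \abs{g-\tau_0} \le L,\; \abs{g'} > \mu \} \bigr\rvert \le \frac{4L}{\mu},
  \qquad
  \bigl\lvert \{ \abs{g'} \le \mu,\; g'' \ge \lambda \} \bigr\rvert \le \frac{2\mu}{\lambda}.
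\end{equation}
Consequently,
\begin{equation}\label{VdC}
  \bigl\lvert \{ \abs{g-\tau_0} \le L,\; g'' \ge \lambda \} \bigr\rvert
  \le 6 (L/\lambda)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The line splits into at most two intervals on which $g$ is monotone, so $\int_{\abs{g-\tau_0} \le L} \abs{g'} \le 4L$. Since $g'$ is nondecreasing, $\int_{\abs{g'} \le \mu} g'' \le 2\mu$. Chebyshev's inequality now gives \eqref{TwoBounds}. Adding the two bounds with $\mu = (\lambda L)^{1/2}$ gives \eqref{VdC}.
\end{proof}

The method also yields the three refinements proved in \cite{Sel11}, in somewhat stronger forms. They play no part in the proof of Theorem \ref{Main}. We do not treat the fourth refinement, \cite[Theorem 2.5]{Sel11}, for which that paper refers to the 3d argument in \cite{Sel08}.

\subsection{An anisotropic estimate}

The first refinement confines the output frequency to a strip.

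\begin{theorem}\label{Aniso}
Let $\omega \in \mathbb S^1$, let $0 < \alpha \le \pi/2$, and let $I$ be a compact interval. Suppose that \eqref{Support} holds, and that $\abs{\xi\cdot\omega} \ge \abs{\xi}\sin\alpha$ on the support of $\widehat{u_1}$. Then
$$
  \norm{\Proj_{\xi\cdot\omega \in I}(u_1u_2)}
  \lesssim \left( \frac{\abs{I}\,\Lmin^{12}}{\alpha} \right)^{1/2}
  \bigl(\Nmin^{12}\Lmax^{12}\bigr)^{1/4} \norm{u_1}\norm{u_2}.
$$
\end{theorem}

This improves the constant in \cite[Theorem 2.2]{Sel11} by the factor $(\Lmin^{12}/\Lmax^{12})^{1/8}$. We prove it in section \ref{ProofAniso}.

\subsection{A null form estimate}

Let $\theta_{12} \in [0,\pi]$ be the angle between $\pm_1\xi_1$ and $\pm_2\xi_2$. Fix a measurable symbol with $\abs{m(\xi_1,\xi_2)} \le \theta_{12}$, and let $\mathfrak B(u_1,u_2)$ be the function with Fourier transform
$$
  \mathcal F\,\mathfrak B(u_1,u_2)(X_0)
  = \int m(\xi,\xi_0-\xi)\,\widehat{u_1}(X)\,\widehat{u_2}(X_0-X)\,dX.
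$$

\begin{theorem}\label{Null}
Let $\omega \in \mathbb S^1$ and $r>0$. Suppose that \eqref{Support} holds, and that $\abs{\xi} \sim N_1$ and $\operatorname{dist}(\xi,\R\omega) \le r$ on the support of $\widehat{u_1}$. Then for every measurable $A \subset \R^{1+2}$,
$$
  \norm{\Proj_A \mathfrak B(u_1,u_2)}
  \lesssim (rL_1L_2)^{1/2}
  \Bigl( \sup_{X \in \R^{1+2}} \norm{\Proj_{X+A}u_1} \Bigr) \norm{u_2}.
$$
\end{theorem}

The choice $A = \R^{1+2}$ gives \cite[Theorem 2.3]{Sel11}. The choice $A = \{\xi\cdot\omega \in I\}$ gives \cite[Theorem 2.4]{Sel11}, without the restrictions $\theta_{12} \ll 1$ and $r \ll \Nmin^{12}$ imposed there. The proof is in section \ref{ProofNull}.

\section{Proof of the fundamental estimate}\label{ProofMain}

In this section we prove Theorem \ref{Main}. We start with \eqref{Fundamental}, which contains \eqref{C1}.

\subsection{Reduction to a square}\label{Tiling}

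By symmetry, let $N_1 \le N_2$. We claim that if $\widehat{u_1}$ vanishes outside $\R \times Q$, where $Q$ is any square with sides of length $r$ parallel to the axes, then
\begin{equation}\label{Square}
  \norm{u_1u_2} \lesssim \bigl(r\Lmin^{12}\bigr)^{1/2}\bigl(N_1\Lmax^{12}\bigr)^{1/4}
  \norm{u_1}\norm{u_2}.
\end{equation}
If $N_1 \le N_0$, then \eqref{Fundamental} follows by taking $Q = [-N_1,N_1]^2$. Otherwise $\Nmin^{012} = N_0$, and we set
$$
  Q_k = N_0\bigl(k+[0,1)^2\bigr), \qquad u_j^k = \Proj_{\R \times Q_k}u_j \qquad (k \in \Z^2).
$$
The set $Q_k+Q_l$ misses the ball $\abs{\xi} \le N_0$ unless $\abs{k+l}_\infty \le 2$, hence
$$
  \norm{\Proj_{\abs{\xi} \le N_0}(u_1u_2)}
  \le \sum_{\abs{k+l}_\infty \le 2} \norm{u_1^ku_2^l}.
$$
Apply \eqref{Square} with $r=N_0$ to each term. By the Cauchy--Schwarz inequality and orthogonality,
$$
  \sum_{\abs{k+l}_\infty \le 2} \norm{u_1^k}\norm{u_2^l} \le 25\norm{u_1}\norm{u_2},
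$$
so we obtain \eqref{Fundamental}.

\subsection{Proof of \eqref{Square}}\label{Convex}

Replacing $u_j$ by $\overline{u_j}$ changes neither $\norm{u_j}$ nor $\norm{u_1u_2}$, and it reflects the Fourier support of $u_j$ through the origin. Since $-K^-_{N,L} = K^+_{N,L}$, and $-Q$ is a square of the same kind as $Q$, we may assume that $\pm_1 = \pm_2 = +$. Thus
$$
  f(\xi) = \abs{\xi} + \abs{\xi_0-\xi}.
$$
By Lemma \ref{CS} with $B=Q$, it is enough to show that, for every $X_0$,
\begin{equation}\label{Area}
  \abs{S} \le 24\, r \bigl(N_1\Lmax^{12}\bigr)^{1/2}.
\end{equation}

Write $\xi = (x,y)$ and $\xi_0 = (x_0,y_0)$, and let $S'$ be the part of $S$ where $\abs{x} \ge \abs{y}$. For fixed $x \notin \{0,x_0\}$, the function $g(y) = f(x,y)$ is smooth on $\R$, and
\begin{equation}\label{Second}
  g''(y) = \frac{x^2}{\abs{\xi}^3} + \frac{(x_0-x)^2}{\abs{\xi_0-\xi}^3}.
\end{equation}
So $g$ is convex, and on $S'$ the first term alone is at least $1/(2N_1)$. By \eqref{VdC} with $L = 2\Lmax^{12}$ and $\lambda = 1/(2N_1)$, the slice of $S'$ above $x$ has length at most $12(N_1\Lmax^{12})^{1/2}$. As $x$ ranges over an interval of length $r$, we get
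$$
  \abs{S'} \le 12\,r\bigl(N_1\Lmax^{12}\bigr)^{1/2}.
$$
Exchanging the two coordinates gives the same bound for $S \setminus S'$. This proves \eqref{Area}, and with it \eqref{C1}.

\subsection{Proof of \eqref{C2} and \eqref{C3}}

By duality, \eqref{MainEst} says that
$$
  \left\lvert \int_{\R^{1+2}} u_0u_1u_2 \right\rvert
  \le C \norm{u_0}\norm{u_1}\norm{u_2}
  \qquad \text{whenever $\supp\widehat{u_0} \subset K^{\mp_0}_{N_0,L_0}$.}
$$
The best constant valid for all signs is therefore a symmetric function of the three pairs $(N_j,L_j)$, and so \eqref{C1} implies \eqref{C2}.

For \eqref{C3}, permute the pairs so that both the smallest $N_j$ and the smallest $L_j$ occur among the indices $1,2$. Then $S$ lies in a disc of radius $\Nmin^{12} = \Nmin^{012}$, and $\Lmin^{12} = \Lmin^{012}$, so Lemma \ref{CS} with $B = \R^2$ gives \eqref{C3}. Theorem \ref{Main} is proved.

\section{Proof of the anisotropic estimate}\label{ProofAniso}

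We turn to Theorem \ref{Aniso}. Rotate so that $\omega = (1,0)$, and write $\xi = (x,y)$ and $I = [b,b+\delta]$, where we may suppose $\delta>0$. Put
$$
  a = \sin\alpha \sim \alpha, \qquad N = \Nmin^{12}, \qquad L = 2\Lmax^{12}.
$$

\subsection{Reduction to a line}

Cut $\widehat{u_1}$ along the strips $x \in \delta(k+[0,1))$ and $\widehat{u_2}$ along the strips $x \in b+\delta(l+[0,1))$, where $k,l \in \Z$. Only pairs with $\abs{k+l} \le 1$ contribute to the output. Summing as in section \ref{Tiling}, we see that it suffices to prove the asserted bound for $\norm{u_1u_2}$ when $\widehat{u_1}$ lives over a single vertical strip of width $\delta$.

Let $B$ be the part of this strip where $\abs{x} \ge a\abs{\xi}$. The set $-B$ has the same form, so by conjugation we may again take both signs to be $+$. By Lemma \ref{CS} and Fubini's theorem, it remains to show that the slices $S_x = \{ y \colon (x,y) \in S \}$ satisfy
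\begin{equation}\label{Slice}
  \abs{S_x} \le \frac{8(NL)^{1/2}}{a} \qquad \text{for $x \notin \{0,x_0\}$.}
\end{equation}

\subsection{Proof of \eqref{Slice}}

Set $\mu = a(L/N)^{1/2}$. If $\mu > a^2/4$, then \eqref{Slice} follows from the trivial bound $\abs{S_x} \le 2N$, so assume $\mu \le a^2/4$. Let $g$ be as in section \ref{Convex}, and let $(c_1,s_1)$ and $(c_2,s_2)$ be the unit vectors in the directions of $\xi$ and $\xi_0-\xi$. Then
$$
  g' = s_1-s_2, \qquad
  g'' = \frac{c_1^2}{\abs{\xi}} + \frac{c_2^2}{\abs{\xi_0-\xi}}.
$$
On $S_x$ we have $c_1^2 \ge a^2$. At those points of $S_x$ where $\abs{g'} \le \mu$, we also have
$$
  c_2^2 = c_1^2 + (s_1-s_2)(s_1+s_2) \ge a^2 - 2\mu \ge a^2/2.
$$
One of $\abs{\xi}$ and $\abs{\xi_0-\xi}$ is at most $N$, so $g'' \ge a^2/(2N)$ at these points. The two bounds in \eqref{TwoBounds} now give
$$
  \abs{S_x} \le \frac{4L}{\mu} + \frac{4N\mu}{a^2} = \frac{8(NL)^{1/2}}{a},
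$$
which proves Theorem \ref{Aniso}.

\section{Proof of the null form estimate}\label{ProofNull}

Finally we prove Theorem \ref{Null}. This time the signs remain arbitrary, and we slice $S$ by rays from the origin. Polar coordinates were used for null forms already in \cite{KM93}, and \cite[Section 5.1]{Sel11} uses a version of \eqref{Radial} below, localized to a pair of sectors and taken in the fixed direction $\omega$.

Let $B$ be the set where $\abs{\xi} \sim N_1$ and $\operatorname{dist}(\xi,\R\omega) \le r$. Including the symbol in the Cauchy--Schwarz step \eqref{Pointwise}, we get
$$
  \abs{\mathcal F\,\mathfrak B(u_1,u_2)(X_0)}^2
  \le 2\Lmin^{12} \left( \int_S \theta_{12}^2\,d\xi \right)
  \bigl( \abs{\widehat{u_1}}^2 * \abs{\widehat{u_2}}^2 \bigr)(X_0),
$$
where $\theta_{12}$ is evaluated at $(\xi_1,\xi_2) = (\xi,\xi_0-\xi)$. Moreover,
\begin{align*}
  \int_A \bigl( \abs{\widehat{u_1}}^2 * \abs{\widehat{u_2}}^2 \bigr)(X_0)\,dX_0
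  &= \int \abs{\widehat{u_2}(X_2)}^2 \int_{A-X_2} \abs{\widehat{u_1}(X_1)}^2\,dX_1\,dX_2
  \\
  &\lesssim \Bigl( \sup_X \norm{\Proj_{X+A}u_1}^2 \Bigr) \norm{u_2}^2.
\end{align*}
The theorem thus reduces to proving, uniformly in $X_0$, that
\begin{equation}\label{Weighted}
  \int_S \theta_{12}^2\,d\xi \lesssim r\Lmax^{12}.
\end{equation}

Write $\xi = \rho\sigma$ with $\rho>0$ and $\sigma \in \mathbb S^1$. On every ray not containing $\xi_0$, the function $h(\rho) = \pm_1 f(\rho\sigma)$ is smooth, and
\begin{equation}\label{Radial}
  h'(\rho) = 1 - (\pm_1\sigma)\cdot\left( \pm_2\frac{\xi_0-\xi}{\abs{\xi_0-\xi}} \right)
  = 1-\cos\theta_{12} \ge \frac{2}{\pi^2}\,\theta_{12}^2.
\end{equation}
So $h$ is nondecreasing, and for $\rho\sigma \in S$ its values lie in an interval of length $4\Lmax^{12}$. Since $\rho \le N_1$ on $S$, it follows that
$$
  \int_0^\infty \chi_S(\rho\sigma)\,\theta_{12}^2\,\rho\,d\rho
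  \le \frac{\pi^2}{2}N_1 \int_0^\infty \chi_S(\rho\sigma)\,h'(\rho)\,d\rho
  \le 2\pi^2 N_1\Lmax^{12}.
$$
A ray meets $B$ only if $\operatorname{dist}(\sigma,\R\omega) \lesssim r/N_1$, and these directions form a set of measure $\lesssim r/N_1$. Integration in $\sigma$ gives \eqref{Weighted}, and Theorem \ref{Null} is proved.

\end{document}
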